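# Comparison principles for absolute minimizers without convexity, and for the Aronsson equation without smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Armstrong, Crandall, Julin and Smart proved the comparison principle for absolute minimizers of convex coercive Hamiltonians $H(p)$. We remove coercivity, allow measurable dependence on $x$, and replace convexity by quasiconvexity together with a Lipschitz condition on the sublevel sets. An example shows that a Hölder condition does not suffice. In the plane we characterize the continuous quasiconvex $H(p)$ for which comparison holds. We also prove that the Aronsson equation implies absolute minimality for arbitrary convex $H(p)$, answering a question of the same authors, and we deduce comparison for semicontinuous viscosity solutions.

## 1. Introduction

Let $U\subset\mathbb R^n$ be bounded and open, and put
$$E(w,V)=\operatorname*{ess\,sup}_{x\in V}H(x,Dw(x)).$$
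Following [ACJS], a function $u\in \mathrm{Lip}_{\rm loc}(U)$ is an (absolute) *subminimizer* if $E(u,V)\le E(w,V)$ whenever $V\Subset U$ is open, $w\in \mathrm{Lip}_{\rm loc}(V)\cap C(\bar V)$, $w\le u$ in $V$, and $w=u$ on $\partial V$. *Superminimizers* are defined with $w\ge u$. Absolute minimizers are both. We say that *comparison holds* in $U$ if
$$\max_{\bar U}(u-v)=\max_{\partial U}(u-v)\tag{CP}$$
for every subminimizer $u\in C(\bar U)$ and superminimizer $v\in C(\bar U)$. This implies uniqueness for the Dirichlet problem.

For convex $H(p)$, an upper semicontinuous $u:U\to\mathbb R$ is a *viscosity subsolution of the Aronsson equation* if
$$\max_{q\in\partial H(D\varphi(x))}q\cdot D^2\varphi(x)q\ge0$$
whenever $\varphi\in C^2$ and $u-\varphi$ has a local maximum at $x$. A function $v$ is a *supersolution* if $-v$ is a subsolution for $H(-p)$.

### Previous results

Jensen [J] proved (CP) for $H=|p|$. Jensen, Wang and Yu [JWY] treated convex coercive $H\in C^2$; see also [BB] for the PDE method in smooth settings. The main theorem of [ACJS] gives (CP) for every convex $H(p)$ whose set of minimum points is nonempty, bounded, and has empty interior.

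Miao, Wang and Zhou [MWZ] extended this to lower semicontinuous $H\ge0$ on $\bar U\times\mathbb R^n$. They assume that $H$ is convex in $p$, uniformly coercive and locally bounded, that $H(x,0)=0$, and that all the zero sets of $H(x,\cdot)$ lie in one hyperplane. Measurable dependence on $x$ was treated for quadratic forms [KSZ] and Finsler structures [GXY].

These theorems on absolute minimizers assume convexity in $p$. The existence theory [BJW, LZ] needs only *quasiconvexity*, meaning convexity of the sublevel sets.

Under the hypotheses of [ACJS], subminimizers are viscosity subsolutions. The converse was posed there as an open problem. It is known for $H\in C^2$ [GWY]; see also [JS]. After partial results such as [CGW], Morfe [M] proved it for all Finsler norms and recorded the non-homogeneous case as open.

### New results

Call $k$ a *critical value* of a locally Lipschitz $H(p)$ if there is a bounded sequence of differentiability points $p_j$ with $H(p_j)\to k$ and $DH(p_j)\to0$.

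**Theorem 1.** *Let $H:\mathbb R^n\to\mathbb R$ be continuous and quasiconvex. Assume that either*

*(a) $n\le2$, or*

*(b) $H$ is locally Lipschitz and has at most countably many critical values.*

*Then comparison holds in every bounded open set if and only if every level set $\{H=k\}$ has empty interior.*

Here $H$ need not be coercive or have a minimum. Condition (b) holds for all convex functions, all real-analytic functions, and all locally Lipschitz semialgebraic functions (for the last, see [BDLS]).

**Theorem 2.** *Let $H:\mathbb R^n\to\mathbb R$ be convex.*

*(i) Every locally Lipschitz viscosity subsolution of the Aronsson equation is a subminimizer. If $H$ is coercive, every viscosity subsolution is locally Lipschitz.*

*(ii) Suppose that the set of minimum points of $H$, which may be empty or unbounded, has empty interior. Then (CP) holds for every viscosity subsolution $u\in\mathrm{USC}(\bar U)$ and supersolution $v\in\mathrm{LSC}(\bar U)$.*

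For $x$-dependent Hamiltonians write $K_k(x)=\{p:H(x,p)\le k\}$. For $0<k\le l$, let $\delta_R(k,l)=\delta_R(l,k)$ be the least $\delta\in[0,1]$ such that
$$(1-\delta)\big(K_l(x)\cap\bar B_R\big)\subset K_k(x)\quad\text{for all }x\in U.$$
We use the following hypotheses.

- **(H1)** $H$ is measurable in $x$ and quasiconvex in $p$, and $H(x,p)\ge H(x,0)=0$. On each ball, the functions $H(x,\cdot)$ have a common modulus of continuity.
- **(H2)** There is a unit vector $e$ such that, for each $R$, $\sup\{|p\cdot e|:x\in U,\ p\in K_k(x)\cap\bar B_R\}\to0$ as $k\downarrow0$.
- **(H3)** For each $R$, we have $\lim_{l\to k}\delta_R(k,l)=0$ for every $k>0$, and $\liminf_{l\downarrow k}\delta_R(k,l)/(l-k)<\infty$ for all but countably many $k>0$.

**Theorem 3.** *Under (H1)–(H3), comparison holds in $U$.*

Condition (H3) holds if $H(x,tp)\le t^\alpha H(x,p)$ for $0\le t\le1$ and some $\alpha>0$, because then $\delta_R(k,l)\le1-(k/l)^{1/\alpha}$. In particular it holds when $H$ is convex in $p$. In the setting of [MWZ], (H1) follows from convexity and local boundedness, and (H2) from lower semicontinuity and compactness. So Theorem 3 contains the comparison theorems of [ACJS] and [MWZ].

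**Proposition 4.** *For each $\alpha\in(0,1)$ there is a coercive $H(x,p)$ on a square in $\mathbb R^2$ that satisfies (H1) and (H2), has $\delta_R(k,l)\le C|k-l|^\alpha$ locally uniformly for $k,l>0$, and for which comparison fails.*

We do not know whether Theorem 1 holds for $n\ge3$ without assumption (b).

**Method.** We maximize $u-v$ over the points where $u$ or $v$ has local energy at least $k$, and show that this maximum has zero derivative in $k$. This uses neither Hamilton–Jacobi flows nor patching. For Theorem 2 we apply Alexandrov's theorem to the Hopf–Lax flow, jointly in space and time.

## 2. An ascent lemma

Call $H$ *normalized* if it satisfies (H1), is coercive uniformly in $x$, and $\delta:=\delta_\infty$ satisfies $\delta(k,l)\to0$ as $l\to k$ for every $k>0$. In Sections 2 and 3, $H$ is normalized.

For open $W\subset U$, let $\mathcal L_k(W)$ be the set of $w\in\mathrm{Lip}_{\rm loc}(W)$ with $H(x,Dw)\le k$ a.e. Membership is a local property, and the gradients of members are uniformly bounded. We use three facts.

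**(F1)** The class $\mathcal L_k(W)$ is closed under maxima and minima. It is closed under locally uniform limits by Mazur's lemma, since each $K_k(x)$ is closed and convex. By equicontinuity, it is therefore closed under finite-valued suprema and infima of arbitrary families.

**(F2)** If $0\le k<l$, then $K_k(x)+\bar B_\rho\subset K_l(x)$ for some $\rho>0$ independent of $x$. For $k>0$, the largest radius $\rho_k$ with $\bar B_{\rho_k}\subset\bigcap_xK_k(x)$ is positive, and $\rho_k\to\infty$ as $k\to\infty$.

**(F3)** If $0<k<l$ and $w\in\mathcal L_l(W)$, then $(1-\delta(k,l))w\in\mathcal L_k(W)$.

The *local energy* of a locally Lipschitz function $u$ is
$$Su(x)=\lim_{r\downarrow0}E(u,B(x,r)).$$
It is upper semicontinuous and locally bounded. If $Su\le k$ on $W$, then $u\in\mathcal L_k(W)$.

For an open ball $B\Subset U$, $k>0$ and $x,y\in\bar B$, define
$$d_k(x,y)=d_k^B(x,y)=\sup\{w(y)-w(x):w\in\mathcal L_k(B)\},$$
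where each $w$ is extended continuously to $\bar B$. This function is Lipschitz and satisfies
$$d_k(x,x)=0,\qquad d_k(x,y)\ge\rho_k|x-y|,\qquad d_k(x,\cdot)\in\mathcal L_k(B).$$
By (F3), $(1-\delta(k,l))d_l\le d_k\le d_l$ for $k<l$. Hence $k\mapsto d_k$ is continuous in the uniform norm.

We use the following form of comparison with cones.

> **(C)** If $B\Subset U$ is a ball, $x\in B$, $k>0$, $a\ge u(x)$, and $u\le a+d^B_k(x,\cdot)$ on $\partial B$, then the same inequality holds in $B$.

Property (C) is clearly preserved by suprema. The next lemma adapts ideas from [CEG] and [CD]. Its third condition is related to the increasing slope estimate [ACJS, Lemma 4.6] and to the chains in [BD].

**Lemma 5.** *For $u\in\mathrm{Lip}_{\rm loc}(U)$ the following are equivalent.*

*(a) $u$ is a subminimizer.*

*(b) $u$ satisfies (C).*

*(c) Let $k>0$, let $W\Subset U$ be open, and let $w\in\mathcal L_k(W)\cap C(\bar W)$. For every $x\in W$ with $Su(x)\ge k$ there is $z\in\partial W$ with*
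$$Su(z)\ge k,\qquad u(z)-u(x)\ge\max\{w(z)-w(x),\ \rho_k|z-x|\}.\tag{1}$$

*Proof.* (a)⇒(b). With the data of (C), put $\psi=a+d_k(x,\cdot)$ and $W=\{y\in B:u(y)>\psi(y)\}$. If $W\neq\emptyset$, then $u=\psi$ on $\partial W$, so $E(u,W)\le k$. Thus $\max(u,\psi)\in\mathcal L_k(B)$. This function equals $a$ at $x$, so the definition of $d_k$ gives $\max(u,\psi)\le\psi$.

(b)⇒(c). We first make one step. Let $Su(x)\ge k$ and $B=B(x,s)\Subset U$. We claim that there is $y\in\partial B$ with
$$Su(y)\ge k,\qquad u(y)-u(x)\ge d_k(x,y).\tag{2}$$

The function
$$\theta(l)=\max_{y\in\partial B}\,[u(y)-u(x)-d_l(x,y)]$$
is continuous on $(0,\infty)$ and negative for large $l$. Suppose $\theta(l)<0$. For all $x'$ in a small ball $N$ about $x$, we then have $u\le u(x')+d_l(x',\cdot)$ on $\partial B$, and hence in $B$ by (C). So
$$u=\inf_{x'\in N}[u(x')+d_l(x',\cdot)]\quad\text{on }N,$$
and (F1) gives $l\ge Su(x)\ge k$. It follows that $\theta(l)=0$ for some $l\ge k$.

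Fix this $l$ and a point $y\in\partial B$ attaining $\theta(l)$. By (C), $\psi=u(x)+d_l(x,\cdot)$ satisfies $\psi\ge u$ on $\bar B$, with equality at $y$.

Suppose $Su(y)<l$. By (F2), there are a ball $N'$ about $y$, not containing $x$, and $\varphi\in C_c^\infty(N')$ with $\varphi(y)>0$ and $u+\varphi\in\mathcal L_l(N')$. The function $\max(\psi,u+\varphi)$ equals $\psi$ off the support of $\varphi$, so it belongs to $\mathcal L_l(B)$. It equals $u(x)$ at $x$ and exceeds $\psi$ at $y$, contradicting the definition of $d_l$. This proves (2).

Now maximize $u$ over the compact set of $z\in\bar W$ satisfying (1). This set contains $x$. If a maximizer $z$ were in $W$, then (2), applied to a small ball about $z$, would give another point of the set with a larger value of $u$. So $z\in\partial W$.

(c)⇒(a). Let $w$ be a competitor on $V$ with $E(w,V)<k<E(u,V)$. Some $x\in V$ has $Su(x)\ge k$. By (F2), $(1+\eta)w\in\mathcal L_k(V)$ for some $\eta>0$. By (c) there is $z\in\partial V$ with $u(z)>u(x)$ and
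$$u(z)-u(x)\ge(1+\eta)(w(z)-w(x))\ge(1+\eta)(u(z)-u(x)).$$
This is impossible. ∎

## 3. The main estimate

Let $u$ be a subminimizer, $v$ a superminimizer, and $V\Subset U$ a nonempty open set. Put
$$f=u-v,\qquad S=\max(Su,Sv),\qquad b=\max_{\partial V}f.$$
For $k>0$ define
$$F_k=\partial V\cup\{x\in\bar V:S(x)\ge k\},\qquad m(k)=\max_{F_k}f.$$
The set $W_k=V\cap\{S<k\}$ is open, $\partial W_k\subset F_k$, and $u,v\in\mathcal L_k(W_k)$.

The substitution $(u,v,H(x,p))\mapsto(-v,-u,H(x,-p))$ preserves $f,S,m,\delta$ and exchanges $Su$ with $Sv$. So, for a given $k$ with $m(k)>b$, we may assume that the compact set
$$Z_k=\{x\in\bar V:Su(x)\ge k,\ f(x)=m(k)\}\subset V$$
is nonempty. We then fix $x_k\in Z_k$ maximizing $v$, or equivalently $u$, over $Z_k$. This choice of an extremal maximizer goes back to [LA] and [AS].

**Lemma 6.** *The function $m$ is continuous and nonincreasing, and equals $b$ for large $k$. For each $k>0$,*
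$$m(k)-m(l)=o(\delta(k,l))\quad\text{as }l\downarrow k.\tag{3}$$
*If (H2) holds, then $m(0+)=\max_{\bar V}f$.*

*Proof.* The compact sets $F_k$ decrease, satisfy $F_k=\bigcap_{l<k}F_l$, and equal $\partial V$ for large $k$. So $m$ is nonincreasing, left continuous, and eventually equal to $b$. Right continuity will follow from (3).

To prove (3), we may assume $m(l)<m(k)$ for all $l>k$. Then $m(k)>b$, and $x_k\in W_l$ for all $l>k$. Apply Lemma 5(c) in $W_l$ with $w=(1-\delta(k,l))v$, which lies in $\mathcal L_k(W_l)$ by (F3). We obtain $z_l\in F_l$ with $Su(z_l)\ge k$ and
$$m(l)\ge f(z_l)\ge m(k)-\delta(k,l)\,\big(v(z_l)-v(x_k)\big).\tag{4}$$
Since $\delta(k,l)\to0$ and $Su$ is upper semicontinuous, every limit point of $z_l$ as $l\downarrow k$ lies in $Z_k$. By the choice of $x_k$,
$$\limsup_{l\downarrow k}\,\big(v(z_l)-v(x_k)\big)\le0.$$
Now (4) gives (3).

Assume (H2). By coercivity,
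$$\omega(k):=\sup\{|p\cdot e|:x\in U,\ p\in K_k(x)\}\to0\quad\text{as }k\downarrow0.$$
From any $x\in W_k$, move in direction $e$ to the first point $z\in\partial W_k$. Since $|e\cdot Df|\le2\omega(k)$ a.e. in $W_k$, we have $f(x)\le f(z)+2\omega(k)\operatorname{diam}V$. Therefore
$$m(k)\le\max_{\bar V}f\le m(k)+2\omega(k)\operatorname{diam}V.\qquad∎$$

**Corollary 7.** *If $\liminf_{l\downarrow k}\delta(k,l)/(l-k)<\infty$ for all but countably many $k>0$, then $m\equiv b$.*

*Proof.* By (3), the upper right Dini derivative of $m$ is zero outside a countable set. A continuous function with this property is nondecreasing, by the classical monotonicity theorem for Dini derivatives. So $m$ is constant. ∎

## 4. Proofs of Theorems 1 and 3

### Localization and truncation

If (CP) fails in $U$, it fails in some $V\Subset U$. It therefore suffices to show that $\max_{\bar V}f=b$ for each such $V$. Shrinking $U$ to a neighborhood of $\bar V$, we may assume $|Du|,|Dv|\le R$ for some $R>0$. Define
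$$H^R(x,p)=\max\{H(x,p),\ \mu+|p|-R\},\qquad \mu=\inf_{U\times\bar B_R}H.\tag{5}$$
This Hamiltonian is coercive and quasiconvex, and it is convex if $H$ is. Also $H^R\ge H$, with equality for $|p|\le R$. Hence $u$ remains a subminimizer and $v$ a superminimizer for $H^R$.

### Proof of Theorem 3

Here $\mu=0$, and $H^R$ satisfies (H1) and (H2). Its function $\delta$ is bounded in terms of the functions $\delta_{R'}$ of $H$:
$$\delta(k,l)\le\max\{\delta_{R'}(k,l),\ |l-k|/R\}\quad\text{when }R'\ge R+\max(k,l).$$
By (H3), applied with integer $R'$, the Hamiltonian $H^R$ is normalized and Corollary 7 applies. Lemma 6 gives $\max_{\bar V}f=m(0+)=b$. ∎

### Proof of Theorem 1

**Necessity.** Suppose $H=k$ on $B(p_0,2\rho)$. We claim that every $C^1$ function $u$ with $|Du-p_0|\le\rho$ is an absolute minimizer.

Suppose $w=u$ on $\partial V$ and $E(w,V)=l<k$. Separating the convex set $\{H\le l\}$ from the ball gives a unit vector $e$ with $e\cdot D(u-w)\ge\rho$ a.e. in $V$. This is impossible, since $V$ is bounded and $u-w=0$ on $\partial V$.

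Thus $p_0\cdot x$ and all its sufficiently small $C_c^1(U)$ perturbations are absolute minimizers with the same boundary values.

**Sufficiency: normalization.** Assume that all level sets of $H$ have empty interior. The same holds for $H^R$, since each of its level sets lies in the union of two closed nowhere dense sets.

Let $p_0$ minimize $H^R$. Subtract $p_0\cdot x$ from $u$ and $v$, and rename $H^R(p_0+\cdot)-H^R(p_0)$ as $H$. Then (H1) holds. The convex set $K_0$ contains $0$ and has empty interior, so it lies in a hyperplane through $0$. Compactness gives (H2).

Fix $k>0$ and $\varepsilon\in(0,1)$. The set $K_k$ is a convex body with $0$ in its interior.

- The set $(1-\varepsilon)^{-1}K_k$ is a neighborhood of $K_k=\bigcap_{l>k}K_l$. So it contains $K_l$ for $l>k$ close to $k$.
- The open convex set $\{H<k\}$ is dense in $K_k$, so it equals $\operatorname{int}K_k$. Hence the compact set $(1-\varepsilon)K_k$ lies in $K_l$ for $l<k$ close to $k$.

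Thus $H$ is normalized. By Lemma 6, it remains to prove $m\equiv b$.

**Case (b).** Almost everywhere, the maximum in (5) has the value and the gradient of one of its two terms, and the second term has a unit gradient. So for all but countably many $k>0$ there are $\eta\in(0,k/2)$ and $c>0$ such that $|DH|\ge c$ a.e. on $O=\{|H-k|<\eta\}$.

At a differentiability point $p\in O$, quasiconvexity gives $DH(p)\cdot(p'-p)\le0$ for all $p'\in K_{k/2}$. Hence
$$p\cdot DH(p)\ge c':=c\,\rho_{k/2}\quad\text{a.e. in }O.$$
For almost every unit vector $\nu$, the nondecreasing function $\tau\mapsto H(e^\tau\nu)$ therefore has derivative at least $c'$ at almost every $\tau$ where its value lies in $(k-\eta,k+\eta)$. It follows that
$$e^{-(l-k)/c'}K_l\subset K_k\quad\text{for }k<l<k+\eta,$$
first along almost every ray and then by closure. Thus $\delta(k,l)\le(l-k)/c'$, and Corollary 7 applies.

**Case (a).** We regularize and then use a Sard-type argument. Choose open sets $V\Subset U'\Subset U''\Subset U$, and define for $x\in\mathbb R^n$
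$$u^\varepsilon(x)=\max_{y\in\overline{U''}}\Big[u(y)-\frac{|x-y|^2}{\varepsilon}\Big],\qquad v_\varepsilon=-(-v)^\varepsilon.\tag{6}$$
For small $r$, and then small $\varepsilon$, we have $u^\varepsilon=\max_{|h|\le r}[u(\cdot+h)-|h|^2/\varepsilon]$ in $U'$. Since $H$ does not depend on $x$, $u^\varepsilon$ satisfies (C) in $U'$ and is a subminimizer there. Similarly $v_\varepsilon$ is a superminimizer. They converge to $u$ and $v$ uniformly on $\bar V$.

We may therefore assume that $u+A|x|^2$ and $-v+A|x|^2$ are convex on $\mathbb R^n$. Write $\partial u$ for the subdifferential of $u$ and $\partial v$ for the superdifferential of $v$. Both have nonempty compact convex values.

*Claim. If $m(k)>b$, then $\partial u(x_k)\cap\partial v(x_k)\ne\emptyset$.*

Write $x=x_k$ and suppose the two sets are disjoint. By strict separation and upper semicontinuity of subdifferentials, there are a unit vector $\nu$, a number $\beta$, and $s>0$ such that $\bar B(x,2s)\subset V$ and
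$$u(y+t\nu)-u(y)>\beta t>v(y+t\nu)-v(y)\quad\text{for }y\in\bar B(x,s),\ 0<t<s.\tag{7}$$
In particular $f(x+t\nu)>m(k)$, so $S(x+t\nu)<k$. Thus $x$ lies in the open set
$$G_t=\{y\in B(x,s):S(y+t\nu)<k\}.$$
Apply Lemma 5(c) in $G_t$ with $w=v(\cdot+t\nu)$. We obtain $z_t\in\partial G_t$ with $Su(z_t)\ge k$ and
$$u(z_t)-v(z_t+t\nu)\ge u(x)-v(x+t\nu),\qquad u(z_t)\ge u(x)+\rho_k|z_t-x|.\tag{8}$$
By (7) and (8),
$$f(z_t+t\nu)>\beta t+u(x)-v(x+t\nu)>f(x)=m(k).$$
So $S(z_t+t\nu)<k$, which forces $|z_t-x|=s$. By (8), any limit point $z$ of $z_t$ as $t\downarrow0$ belongs to $Z_k$ and has $u(z)\ge u(x)+\rho_ks$. This contradicts the choice of $x_k$ and proves the claim.

By the claim, the range of $m$ lies in $\{b\}\cup f(\Sigma)$, where $\Sigma$ is the compact set
$$\Sigma=\{x\in\bar V: f(y)\ge f(x)-2A|y-x|^2\ \text{ for all }y\in\mathbb R^n\}.$$
Since $m$ is continuous, it suffices to show that $f(\Sigma)$ is Lebesgue null. This is a case of the planar Sard theorem for differences of convex functions (see [PZ]). We include a proof.

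For $x,y\in\Sigma$ we have $|f(x)-f(y)|\le2A|x-y|^2$. As $n\le2$, null subsets of $\Sigma$ therefore have null images.

Now let $x\in\Sigma$ be a density point of $\Sigma$, and let $N\in\mathbb N$. Any $y\in\Sigma$ close enough to $x$ can be joined to $x$ by a chain in $\Sigma$ with $N$ steps, each of length at most $3|x-y|/N$. Hence $|f(y)-f(x)|\le18A|x-y|^2/N$. So the oscillation of $f$ on $\Sigma\cap B(x,5r)$ is $o(r^2)$.

By the $5r$-covering lemma, for each $\varepsilon>0$ the density points can be covered by balls $B(x_i,5r_i)$ such that $r_i\le1$, the balls $B(x_i,r_i)$ are disjoint, and the corresponding oscillations are at most $\varepsilon r_i^n$. The image of the density points thus has outer measure at most $\varepsilon\sum r_i^n\le C(V)\varepsilon$. Hence $f(\Sigma)$ is null. ∎

**Remark.** Theorem 1 does not reduce to the convex case by relabeling levels, as an example of the classical de Finetti–Fenchel type shows. Let $G(p)=\max\{|p|,10|p|-5\}$ on $\mathbb R^2$. Put $H=\max\{G,3p_2/(2+p_1)\}$ for $|p|\le1$ and $H=G$ elsewhere. This function is continuous and quasiconvex, and its level sets have empty interior.

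Near $(0,1/4)$ it is homogeneous of degree zero in $z=p+(2,0)$. A convex function $\Phi$ with this property satisfies $D^2\Phi\,z=-D\Phi$ and $z\cdot D^2\Phi\,z=0$ a.e., so it is locally constant. Thus no strictly increasing function of $H$ is convex.

## 5. Proof of Theorem 2

The link between the Aronsson equation and convexity in time of the Hamilton–Jacobi flow was proposed in [BEJ], and proved under regularity assumptions on $H$ in [JS]. Step 1 below establishes the implication we need without such assumptions.

**Lemma 8.** *Let $H(p)$ be convex and coercive, with $H\ge H(0)=0$. Every locally semiconvex viscosity subsolution $u$ satisfies (C).*

*Proof.* The Hamiltonian is normalized, since $\delta(k,l)\le1-k/l$ for $k<l$.

Fix $k>0$ and balls $B\Subset B'\Subset B''\Subset U$. Choose $R$ such that $|Du|\le R$ in $B''$ and $K_k\subset\bar B_R$. Let $L\geq 0$ be the Legendre transform of $H$, and let $Q$ be the convex hull of $\partial H(\bar B_R)$. Then $Q$ is compact, and $L$ is bounded and lower semicontinuous on $Q$. For $|p|\le R$,
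$$H(p)=\max_{q\in Q}\,[p\cdot q-L(q)],$$
and the maximum is attained exactly on $\partial H(p)$.

Choose $\tau>0$ with $B'+tQ\subset B''$ for $0\le t\le\tau$. Define
$$T(t,x)=\max_{q\in Q}\,[u(x+tq)-tL(q)]\quad\text{on }[0,\tau]\times B'.$$
Since $Q$ is bounded, the functions under the maximum are uniformly Lipschitz and uniformly semiconvex *jointly in $(t,x)$*. So $T$ is Lipschitz and semiconvex, and $|D_xT|\le R$.

*Step 1: $T$ is convex in $t$.*

Let $T$ be differentiable at an interior point $(t,x)$, and let $q^*$ attain the maximum there. For $q\in Q$ and small $s>0$, use the velocity $(tq^*+sq)/(t+s)$ and the convexity of $L$ to get
$$T(t+s,x-sq)\ge T(t,x)-sL(q).$$
For $q=q^*$, this also holds for small $s<0$. Differentiating at $s=0$ gives
$$T_t-q\cdot D_xT+L(q)\ge0\quad\text{for all }q\in Q,\tag{9}$$
with equality for $q^*$. Hence $T_t=H(D_xT)$, and equality holds in (9) for *every* $q\in\partial H(D_xT)$.

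We use Alexandrov's theorem in the following form [RW, Theorems 13.2 and 13.51]. At almost every point $\zeta_0=(t_0,x_0)$, the function $T$ has a second-order Taylor expansion with a symmetric Hessian $M$, and
$$DT(\zeta)=DT(\zeta_0)+M(\zeta-\zeta_0)+o(|\zeta-\zeta_0|)$$
as $\zeta\to\zeta_0$ through differentiability points.

Fix such a point. Put $p=D_xT(\zeta_0)$ and let $X$ be the spatial block of $M$. For each fixed $q\in\partial H(p)$, the left side of (9) is nonnegative at all differentiability points and vanishes at $\zeta_0$. Its derivative at $\zeta_0$ must vanish, that is, $M(1,-q)=0$. In components, $T_{tt}=q\cdot D_xT_t$ and $D_xT_t=Xq$. Consequently
$$T_{tt}(\zeta_0)=q\cdot Xq\quad\text{for every }q\in\partial H(p).\tag{10}$$

Let $q^*$ be optimal at $\zeta_0$. Then $u(x+t_0q^*)-t_0L(q^*)\le T(t_0,x)$, with equality at $x_0$. So for every $\varepsilon>0$, a quadratic polynomial with gradient $p$ and Hessian $X+\varepsilon I$ touches $u$ from above at $x_0+t_0q^*$. The subsolution inequality gives, as $\varepsilon\downarrow0$, some $q\in\partial H(p)$ with $q\cdot Xq\ge0$. By (10), $T_{tt}\ge0$ a.e.

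By Fubini's theorem, for a.e. $x$ the function $T(\cdot,x)$ has nonnegative second derivative a.e. The singular part of its distributional second derivative is nonnegative by semiconvexity. So it is convex. By continuity this holds for every $x\in B'$.

*Step 2: comparison with cones.*

Here $d_k(x,y)=C(y-x)$, where $C(z)=\max_{p\in K_k}p\cdot z$. The function $C$ is sublinear, and $C\le k+L$.

Suppose (C) fails for $B$, $k$ and a vertex $x_0$. After increasing $a$, the cone $\psi=a+C(\cdot-x_0)$ satisfies $\psi\ge u$ on $\bar B$, and the contact set $\Gamma=\{y\in\bar B:u(y)=\psi(y)\}$ is a nonempty compact subset of $B\setminus\{x_0\}$. Let $x$ maximize $\psi$ on $\Gamma$.

Let $p$ maximize $p\cdot(x-x_0)$ over $K_k$. Since $H(0)<k$, the Lagrange multiplier rule gives $H(p)=k$ and $x-x_0=\lambda q$ with $\lambda>0$ and $q\in\partial H(p)$. Thus $C(q)=p\cdot q=k+L(q)$.

Choose $s\in(0,\tau)$ so small that $x-tq+rQ\subset B$ for all $t,r\in[0,s]$. Then choose $0<t<\min(s,\lambda)$ with $tC(q)<sk$. Put $y=x-tq$, so that $\psi(x)=\psi(y)+tC(q)$. For $r\in[0,s]$ and $q'\in Q$,
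$$u(y+rq')-rL(q')\le\psi(y+rq')-rL(q')\le\psi(y)+rk.\tag{11}$$
Equality holds throughout for $r=t$ and $q'=q$.

The convex function $r\mapsto T(r,y)-rk$ therefore attains its maximum over $[0,s]$ at an interior point, so it is constant. Hence equality holds in (11) for $r=s$ and some $q'\in Q$. Then $z=y+sq'$ belongs to $\Gamma$, and
$$\psi(z)=\psi(y)+s(k+L(q'))\ge\psi(y)+sk>\psi(x).$$
This contradicts the choice of $x$. ∎

**Regularization.** Let $u$ be any viscosity subsolution, let $U'\Subset U''\Subset U$, and define $u^\varepsilon$ by (6). These functions are semiconvex and decrease to $u$ on $\overline{U''}$ as $\varepsilon\downarrow0$.

Let $\{x_i\}$ be a finite $\eta$-net of $\overline{U'}$. For $x\in U'$, any maximizer $y$ in (6) satisfies
$$|x-y|^2\le\eta^2+\varepsilon\big(\max_{\overline{U''}}u-\min_iu(x_i)\big).$$
So the maximizers lie in $U''$ when $\varepsilon$ is small. Translating test functions then shows that $u^\varepsilon$ is a subsolution in $U'$.

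**Proof of (i) for coercive $H$.** Subtracting a linear function from $u$ and a constant from $H$, we may assume $H\ge H(0)=0$. By Lemma 8, $u^\varepsilon$ satisfies (C) in $U'$.

Suppose $u\le a+d_k(x,\cdot)$ on $\partial B\cup\{x\}$. By monotone convergence and compactness, for each $\eta>0$ we have $u^\varepsilon\le a+\eta+d_k(x,\cdot)$ there for small $\varepsilon$. It follows that $u$ satisfies (C).

For Lipschitz continuity we argue as in [ACJS]. Fix $B=B(z,2r)\Subset U$, and choose $k$ with $\rho_kr\ge\max_{\bar B}u-u(z)+1$. For $x\in B(z,r)$, property (C) gives
$$u\le\max\{u(x),u(z)-1\}+d_k(x,\cdot)\quad\text{in }B.$$
If $d_k(x,z)<1$, evaluation at $z$ shows that the maximum equals $u(x)$. So $u(y)-u(x)\le d_k(x,y)$ for all $x,y$ near $z$. Thus $u$ is locally Lipschitz, and it is a subminimizer by Lemma 5.

**Proof of (i) in general.** Let $u$ be a locally Lipschitz subsolution and $w$ a competitor on $V$. For $\eta>0$, the set $V_\eta=\{x\in V:u(x)>w(x)+\eta\}$ is compactly contained in $V$.

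Choose $R$ strictly larger than the gradient bounds of $u$ and $w$ on a neighborhood of $\overline{V_\eta}$. Test functions touching $u$ in that neighborhood have gradients in the open ball $B_R$, where $H^R=H$. So $u$ is a subsolution there for the convex coercive Hamiltonian $H^R$. The coercive case gives
$$E(u,V_\eta)\le E(w+\eta,V_\eta)\le E(w,V).$$
Let $\eta\downarrow0$ and use $Du=Dw$ a.e. on $\{u=w\}$. This gives $E(u,V)\le E(w,V)$.

**Proof of (ii).** If (CP) fails, upper semicontinuity gives $x\in V\Subset U$ with $(u-v)(x)>\max_{\partial V}(u-v)$. Take $V\Subset U'$ in the regularization. Since $u^\varepsilon-v_\varepsilon\downarrow u-v$ and $\partial V$ is compact, the same strict inequality holds for $u^\varepsilon-v_\varepsilon$ when $\varepsilon$ is small.

By (i), $u^\varepsilon$ is a subminimizer and $v_\varepsilon$ is a superminimizer in $V$. The only possible critical value of a convex function is its minimum, and only the minimum level set can have interior points. So Theorem 1(b) applies and gives a contradiction. ∎

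## 6. Proof of Proposition 4

Take an odd integer $N\ge3$ with $1-1/N\ge\alpha$, and put $\phi(t)=t^N/N$. Define an increasing homeomorphism $g$ of $\mathbb R$ by
$$g\big((\tfrac12+\operatorname{sgn}t)\,\phi'(t)\big)=2\phi(t)\qquad(t\in\mathbb R).$$
On each half-line, $g$ is a constant multiple of $|s|^{N/(N-1)}$. So $g^{-1}$ is Hölder continuous with exponent $1-1/N$. Fix $M>2$ with $g(2-M)\le-4$.

Write $x=(y,t)\in U=(-1,1)^2$. Let $\sigma=1$ for $y\ge0$ and $\sigma=-1$ for $y<0$. Set
$$u=Mt-\tfrac12|y|-|\phi(t)|,\qquad v=Mt.$$
The difference $u-v$ attains its maximum only at the origin, so (CP) fails for this pair. For $y\ne0$, the gradients of $u$ and $v$ are respectively
$$p_+=\big(-\sigma/2,\ M-\phi'(t)\operatorname{sgn}t\big),\qquad p_-=(0,M).$$
Put $q_\pm=(\pm\sigma\phi'(t),1)$ and $\kappa_\pm=2+|y|\mp\phi(t)\in[1,4]$. Define
$$H(x,p)=\max\Big\{\frac{|p|}{M+2},\ \ \kappa_++g\big(q_+\cdot(p-p_+)\big),\ \ \kappa_-+g\big(q_-\cdot(p-p_-)\big)\Big\}.$$

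*The hypotheses.* For $k\ge0$, the set $K_k(x)$ is the intersection of the ball $|p|\le(M+2)k$ with the two half-planes
$$q_\pm\cdot p\le q_\pm\cdot p_\pm+g^{-1}(k-\kappa_\pm).$$
The right sides are at least $(M-\frac32)+(2-M)=\frac12$. Thus (H1) and (H2) hold, and for $0<k<l$,
$$\delta_R(k,l)\le\max\{1-k/l,\ C(l-k)^{1-1/N}\}.$$

*The energies.* We have
$$q_+\cdot(p_--p_+)=(\tfrac12+\operatorname{sgn}t)\phi'(t),\qquad q_-\cdot(p_+-p_-)=(\tfrac12-\operatorname{sgn}t)\phi'(t).$$
The function $g$ maps these numbers to $2\phi(t)$ and $-2\phi(t)$. Since $\kappa_--\kappa_+=2\phi(t)$ and $|p_\pm|\le M+2$, it follows that $H(x,p_\pm)=\kappa_\pm$.

*Minimality.* Off the line $y=0$ we have $q_\pm\cdot D\kappa_\pm=0$. Moreover, $|y|$ is nondecreasing along the integral curves of $q_+$ and of $-q_-$.

Suppose $w\le u$ is a competitor on $V$ with $k=E(w,V)<E(u,V)$. The open set $O=\{x\in V:y\ne0,\ \kappa_+>k\}$ is nonempty. The definition of $H$ gives
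$$q_+\cdot D(u-w)\ge-g^{-1}(k-\kappa_+)>0\quad\text{a.e. in }O.$$
The field $q_+$ is smooth in $O$ and the lower bound is continuous. By mollification, $u-w$ strictly increases along every integral curve of $q_+$ in $O$. Such a curve stays in $O$ until it reaches $\partial V$, which it does because $t$ increases at unit speed. This contradicts $u-w\ge0$ in $V$ and $u-w=0$ on $\partial V$. So $u$ is a subminimizer.

The same argument, with $w-v$, $\kappa_-$ and the field $-q_-$, shows that $v$ is a superminimizer. ∎
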